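\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3.5cm,bottom=3.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bfphi}{\boldsymbol{\phi}}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\DC}{C^\infty_c}
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vv}{\vc{v}}
\newcommand{\vw}{\vc{w}}
\newcommand{\vm}{\vc{m}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Del}{\Delta_x}
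\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\intO}[1]{\int_{\Omega} #1 \dx}

\begin{document}

\title{An elementary proof that reachable data for the compressible Euler system are nowhere dense}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feireisl, Klingenberg and Markfelder proved that the ``reachable'' initial data of the full Euler system, a class containing the limits of wild data produced by a splitting ansatz of convex integration, have an open dense complement in $L^1$. We give a short self--contained proof. Measure--valued solutions, weak--strong uniqueness and local existence of smooth solutions are replaced by one pointwise inequality, which carries the constraint imposed by the ansatz directly to the initial time.
\end{abstract}

\section{Introduction}
\label{I}

Let a gas occupy a bounded smooth domain $\Omega \subset R^N$, $N = 2,3$, during a fixed time interval $(0,T)$. Its density $\vr$, momentum $\vm = \vr \vu$ and total energy $E$ obey the \emph{Euler system}
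\begin{equation} \label{I1}
\begin{split}
\partial_t \vr + \Div \vm &= 0, \\
\partial_t \vm + \Div \left( \frac{\vm \otimes \vm}{\vr} \right) + \Grad p &= 0, \\
\partial_t E + \Div \left( (E + p) \frac{\vm}{\vr} \right) &= 0.
\end{split}
\end{equation}
We write $U = [\vr, \vm, E]$ and prescribe
\begin{equation} \label{I2}
\vm \cdot \vc{n}|_{\partial \Omega} = 0, \qquad U(0, \cdot) = U_0 = [\vr_0, \vm_0, E_0].
\end{equation}

\subsection{Thermodynamics}

The gas is ideal, with specific heat $c_v > 0$. Its pressure $p$ and specific entropy $s$ are determined by
\begin{equation} \label{I3}
E = \frac{1}{2} \frac{|\vm|^2}{\vr} + c_v p, \qquad s = c_v \log \frac{p}{\vr^\gamma}, \qquad \gamma = 1 + \frac{1}{c_v}.
\end{equation}
A \emph{state} is a triple $U$ with $\vr \geq 0$, $p \geq 0$, and $\vm = 0$ if $\vr = 0$. The quantities $\vm \otimes \vm/\vr$ and $|\vm|^2/\vr$ are set to zero in vacuum. Given $s_0 \in R$, the lower bound $s \geq s_0$ means $p \geq \kappa \vr^\gamma$, where $\kappa = \exp(s_0/c_v)$. The phase space is
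\[
X = \texttt{L}^1_{+,s_0}(\Omega; R^{N+2}) = \left\{ U \in L^1(\Omega; R^{N+2}) \ \Big| \ U \ \mbox{is a state with} \ p \geq \kappa \vr^\gamma \ \mbox{a.a. in} \ \Omega \right\},
\]
with the metric of $L^1$.

\subsection{Weak and wild solutions}

A weak solution is \emph{admissible} if it satisfies the entropy inequality, see Definition \ref{DA}. The convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS} shows that certain data for \eqref{I1} generate infinitely many such solutions, see \cite{FKKM} and, for the Riemann problem, \cite{ABKKMM}. The solutions in \cite{FKKM} satisfy the additional equation
\begin{equation} \label{I4}
\partial_t \vc{H}[\vm] + \Div \left( \frac{\vm \otimes \vm}{\vr} - \frac{1}{N} \frac{|\vm|^2}{\vr} \bI \right) = 0,
\end{equation}
where $\vc{H}$ is the Helmholtz projection onto solenoidal fields. Following Feireisl, Klingenberg and Markfelder \cite{FKM}, we call admissible solutions satisfying \eqref{I4}, and their initial data, \emph{wild}. Set
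\[
\bA[\varphi] = \Grad^2 \varphi - \frac{1}{N} \Del \varphi \, \bI, \qquad
\mathcal{I}(U, \varphi) = \int_0^T \intO{ \frac{\vm \otimes \vm}{\vr} : \bA[\varphi] } \dt .
\]
Testing \eqref{I4} with $\Grad \varphi$ gives
\begin{equation} \label{I5}
\mathcal{I}(U, \varphi) = \int_0^T \intO{ \left( \frac{\vm \otimes \vm}{\vr} - \frac{1}{N} \frac{|\vm|^2}{\vr} \bI \right) : \Grad^2 \varphi } \dt = 0
\end{equation}
for any wild solution and any $\varphi \in \DC((0,T) \times \Omega)$.

The result discussed here is specific to this ansatz. Without it, data with infinitely many admissible solutions are dense: see Chiodaroli and Feireisl \cite{CF} for local in time solutions of \eqref{I1} in the periodic setting, and Boutros and Markfelder \cite{BM} for global solutions of the isentropic system.

\subsection{Main result}

The following definition and theorem are due to Feireisl, Klingenberg and Markfelder \cite{FKM}.

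\begin{definition} \label{DR}
The data $U_0 \in X$ are \emph{reachable} if there are admissible weak solutions $U_n$ in $(0,T) \times \Omega$ with initial data $U_{0,n} \in X$, $\vr_{0,n} > 0$, such that $U_{0,n} \to U_0$ in $L^1(\Omega; R^{N+2})$ and
\begin{equation} \label{I6}
\mathcal{I}(U_n, \varphi) \to 0 \quad \mbox{for any} \ \varphi \in \DC((0,T) \times \Omega).
\end{equation}
\end{definition}

\begin{theorem} \label{T1}
For any $s_0 \in R$ and any bounded smooth domain $\Omega \subset R^N$, $N = 2,3$, the data that are not reachable form an open dense subset of $X$.
\end{theorem}

By \eqref{I5}, wild data in $X$ with positive density are reachable by a constant sequence. This yields the following consequence; for data with vacuum see Remark \ref{RV}.

\begin{corollary} \label{C1}
Wild data are nowhere dense in $X$.
\end{corollary}

The proof in \cite{FKM} starts from smooth data and solves \eqref{I1} locally in time by Schochet's theorem \cite{Sch}. The sequence $U_n$ generates a dissipative measure--valued solution, which the weak--strong uniqueness theorem of B\v{r}ezina and Feireisl \cite{BF} identifies with the smooth one. One can then pass to the limit in \eqref{I6} and let $t \to 0$.

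The proof below never identifies a limit of $U_n$, and it uses no theorem about the Euler system. It has three steps.
\begin{itemize}
\item For a small matrix $\bA$, the quantity $E + \frac{1}{2} \frac{\vm \otimes \vm}{\vr} : \bA$ is bounded below by affine combinations of mass, momentum and renormalized entropy, see Section \ref{A}.
\item The integral of such a combination drops by at most $C\tau$ in time $\tau$, uniformly in $n$, while the total energy is constant. Hence \eqref{I6} passes to $t = 0$. This works for all reachable data with positive density, with no smoothness required, see Section \ref{P}.
\item Every point of $X$ is the endpoint of an explicit curve on which the resulting identity fails, except at two points at most. Since reachable data form a closed set, the theorem follows, see Section \ref{R}.
\end{itemize}
Data related to the Riemann problem are discussed in Section \ref{Q}.

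Several ingredients have earlier sources. Identity \eqref{P1} was found in \cite{FKM} for regular data. The use of its quadratic dependence on $\vm_0/\sqrt{\vr_0}$ and the diagonal argument of Lemma \ref{LC} also come from there. Our lower bound is a form of the relative entropy of Dafermos \cite{Da}, taken at a reference state frozen in time and written in terms of the potential temperature, cf.\ \cite{LS}. That lower semicontinuity of the energy makes defects small near $t = 0$ is well known, see e.g.\ Feireisl, J\"ungel and Luk\'a\v{c}ov\'a--Medvid'ov\'a \cite[Section 3.1]{FJL} for the barotropic system. Adding a multiple of the energy to make a tested flux convex is the device behind the energy--variational solutions of Eiter and Lasarzik \cite{EL}. The point of this note is that these elementary ideas suffice for Theorem \ref{T1}.

\section{Admissible weak solutions}
\label{A}

\subsection{Definition}

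We use the notion of solution adopted in \cite{FKM}.

\begin{definition} \label{DA}
A state--valued function $U \in C_{\rm weak}([0,T]; L^\gamma \times L^{\frac{2\gamma}{\gamma + 1}} \times L^1)$ is an \emph{admissible weak solution} of \eqref{I1}, \eqref{I2} if
\begin{align}
\int_0^T \intO{ \big[ \vr \partial_t \phi + \vm \cdot \Grad \phi \big] } \dt + \intO{ \vr_0 \phi(0, \cdot) } &= 0, \label{A1} \\
\int_0^T \intO{ \left[ \vm \cdot \partial_t \bfphi + \left( \frac{\vm \otimes \vm}{\vr} + p \bI \right) : \Grad \bfphi \right] } \dt + \intO{ \vm_0 \cdot \bfphi(0, \cdot) } &= 0, \label{A2} \\
\int_0^T \intO{ \left[ E \partial_t \phi + (E + p) \frac{\vm}{\vr} \cdot \Grad \phi \right] } \dt + \intO{ E_0 \phi(0, \cdot) } &= 0 \label{A3}
\end{align}
for all $\phi$, $\bfphi$ of class $C^1_c([0,T) \times \Ov{\Omega})$ with $\bfphi \cdot \vc{n}|_{\partial \Omega} = 0$, and if
\begin{equation} \label{A4}
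\int_0^T \intO{ Z(s) \big[ \vr \partial_t \phi + \vm \cdot \Grad \phi \big] } \dt + \intO{ \vr_0 Z(s(U_0)) \phi(0, \cdot) } \leq 0
\end{equation}
for all such $\phi \geq 0$ and all $Z$ bounded from above with $Z' \geq 0$.
\end{definition}

Test functions independent of $x$ in \eqref{A1}, \eqref{A3} show that the total mass and the total energy are constant in time. As $|\vm| \leq \vr + E$, $|\vm|^2/\vr \leq 2E$ and $p \leq E/c_v$, we get
\begin{equation} \label{A5}
\intO{ \left( |\vm| + \frac{|\vm|^2}{\vr} + p \right)(t, \cdot) } \leq c \| U_0 \|_{L^1} \quad \mbox{for a.a.} \ t \in (0,T),
\end{equation}
where $c$ depends only on $c_v$.

\subsection{A lower bound for the energy}

By \eqref{I3}, $\vr \exp(s/(c_v + 1)) = p^{1/\gamma}$ if $\vr > 0$. We therefore use \eqref{A4} with the increasing functions
\[
Z_k(s) = \left( \exp \left( - \frac{s}{c_v + 1} \right) + \frac{1}{k} \right)^{-1}, \qquad 0 \leq Z_k \leq k, \qquad k = 1,2, \dots,
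\]
where $Z_k(-\infty) = 0$. The products $\vr Z_k(s)$ and $Z_k(s) \vm$ vanish in vacuum, and
\begin{equation} \label{A6}
\vr Z_k(s) \leq p^{1/\gamma} \ \mbox{for any state}, \qquad \vr Z_k(s) \nearrow p^{1/\gamma} \ \mbox{as} \ k \to \infty \ \mbox{if} \ \vr > 0.
\end{equation}

\begin{lemma} \label{LA}
Let $\bA$ be a symmetric matrix such that $\bB = \bI + \bA$ is positive semi--definite. Let $\vv \in R^N$, $b \geq 0$, $k \geq 1$. Then any state $U$ satisfies
\begin{equation} \label{A7}
L(U) := \bB \vv \cdot \vm - \frac{1}{2} (\bB \vv \cdot \vv) \vr + (c_v + 1) b \, \vr Z_k(s) - b^{c_v + 1}
\ \leq \ E + \frac{1}{2} \frac{\vm \otimes \vm}{\vr} : \bA .
\end{equation}
\end{lemma}

\begin{proof}
Write $\vm = \vr \vu$. Expanding $\vr \, \bB (\vu - \vv) \cdot (\vu - \vv) \geq 0$ gives
\[
\bB \vv \cdot \vm - \frac{1}{2} (\bB \vv \cdot \vv) \vr \leq \frac{1}{2} \frac{|\vm|^2}{\vr} + \frac{1}{2} \frac{\vm \otimes \vm}{\vr} : \bA .
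\]
The exponents $\gamma$ and $c_v + 1$ are conjugate, so \eqref{A6} and Young's inequality give
\[
(c_v + 1) b \, \vr Z_k(s) - b^{c_v + 1} \leq (c_v + 1) b \, p^{1/\gamma} - b^{c_v + 1} \leq c_v p .
\]
The sum of these two inequalities is \eqref{A7}.
\end{proof}

\section{Passage to the initial time}
\label{P}

\begin{proposition} \label{PP}
If $U_0 \in X$ is reachable and $\vr_0 > 0$ a.a.\ in $\Omega$, then
\begin{equation} \label{P1}
\intO{ \frac{\vm_0 \otimes \vm_0}{\vr_0} : \bA[\varphi] } = 0 \quad \mbox{for any} \ \varphi \in \DC(\Omega).
\end{equation}
\end{proposition}

\begin{proof}
Let $U_n$ be as in Definition \ref{DR}. Passing to a subsequence, we may assume $U_{0,n} \to U_0$ a.a.\ in $\Omega$. After scaling $\varphi$, we may also assume that the eigenvalues of $\bA = \bA[\varphi]$ lie in $[-1,1]$. Fix $k \geq 1$, $\vv \in \DC(\Omega; R^N)$ and $0 \leq b \in \DC(\Omega)$. Let $L$ be given by \eqref{A7}, with coefficients now depending on $x$.

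\medskip
\noindent {\bf Step 1: testing the equations.}
For $0 < \tau < T$, choose a smooth non--increasing function $\psi(t)$ equal to $1$ near $t = 0$ and to $0$ for $t \geq \tau$. Then $\chi = - \psi'$ is non--negative, belongs to $\DC(0,T)$, and has integral $1$. Use the test functions
\[
- \frac{1}{2} \psi \, \bB \vv \cdot \vv \ \ \mbox{in \eqref{A1}}, \qquad
\psi \, \bB \vv \ \ \mbox{in \eqref{A2}}, \qquad
(c_v + 1) \psi \, b \ \ \mbox{in \eqref{A4} with} \ Z = Z_k,
\]
and add the results:
\begin{equation} \label{P2}
\intO{ L(U_{0,n}) } + \int_0^T \psi \intO{ F_n } \dt \leq \int_0^T \chi \intO{ L(U_n) } \dt,
\end{equation}
where
\[
F_n = - \frac{1}{2} \vm_n \cdot \Grad (\bB \vv \cdot \vv) + \left( \frac{\vm_n \otimes \vm_n}{\vr_n} + p_n \bI \right) : \Grad (\bB \vv) + (c_v + 1) Z_k(s_n) \vm_n \cdot \Grad b .
\]
By \eqref{A5} and $0 \leq Z_k \leq k$, we have $\intO{ |F_n| } \leq C$ for a.a.\ $t$, with $C$ independent of $n$ and $\tau$. We bound the right--hand side of \eqref{P2} by Lemma \ref{LA} and conservation of the total energy, and obtain
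\begin{equation} \label{P3}
\intO{ L(U_{0,n}) } \leq \intO{ E_{0,n} } + \frac{1}{2} \mathcal{I}(U_n, \chi \varphi) + C \tau .
\end{equation}

\medskip
\noindent {\bf Step 2: the limits $n \to \infty$ and $\tau \to 0$.}
By \eqref{I6}, $\mathcal{I}(U_n, \chi \varphi) \to 0$. The terms that are linear in $U_{0,n}$ converge in $L^1$. The only nonlinear term, a multiple of $b \, \vr_{0,n} Z_k(s(U_{0,n}))$, is non--negative. It converges a.a., because $\vr_0 > 0$ and $p_0 \geq \kappa \vr_0^\gamma > 0$. Applying Fatou's lemma in \eqref{P3} and then letting $\tau \to 0$, we find
\begin{equation} \label{P4}
\intO{ L(U_0) } \leq \intO{ E_0 }.
\end{equation}

\medskip
\noindent {\bf Step 3: the choice of $k$, $\vv$ and $b$.}
Put $\vu_0 = \vm_0/\vr_0$. As $k \to \infty$, \eqref{A6} and monotone convergence turn \eqref{P4} into
\[
\intO{ \vr_0 \left( \bB \vv \cdot \vu_0 - \frac{1}{2} \bB \vv \cdot \vv \right) } + \intO{ \left( (c_v + 1) b \, p_0^{1/\gamma} - b^{c_v + 1} \right) } \leq \intO{ E_0 }.
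\]
Since $E_0 \in L^1(\Omega)$, we have $\vu_0 \in L^2(\Omega, \vr_0 \dx)$ and $p_0^{1/\gamma} \in L^\gamma(\Omega)$. The left--hand side is therefore continuous in $\vv \in L^2(\Omega, \vr_0 \dx)$ and in $0 \leq b \in L^{c_v + 1}(\Omega)$. By density of test functions, we may take $\vv = \vu_0$ and $b = p_0^{1/(c_v + 1)}$. This gives
\[
\intO{ \left( \frac{1}{2} \vr_0 |\vu_0|^2 + \frac{1}{2} \vr_0 \, \bA \vu_0 \cdot \vu_0 + c_v p_0 \right) } \leq \intO{ E_0 }.
\]
In view of \eqref{I3}, the integral in \eqref{P1} is non--positive. The same applies to $-\varphi$, so it is zero.
\end{proof}

\section{Reachability}
\label{R}

Theorem \ref{T1} is the conjunction of the next two lemmas.

\begin{lemma} \label{LD}
The data that are not reachable are dense in $X$.
\end{lemma}

\begin{proof}
Let $U = [\vr, \vm, E] \in X$. Put $\vw = \vm/\sqrt{\vr}$, with $\vw = 0$ in vacuum. By the definition of $X$,
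\[
E = \frac{1}{2} |\vw|^2 + c_v \kappa \vr^\gamma + h, \qquad \vw \in L^2(\Omega; R^N), \quad \vr \in L^\gamma(\Omega), \quad 0 \leq h \in L^1(\Omega).
\]
For $\ep > 0$ define
\begin{equation} \label{R1}
\vr_\ep = \vr + \ep, \qquad \vw_\ep = \vw + \ep x_1 \vc{e}_1, \qquad
U_\ep = \left[ \vr_\ep, \ \sqrt{\vr_\ep} \, \vw_\ep, \ \frac{1}{2} |\vw_\ep|^2 + c_v \kappa \vr_\ep^\gamma + h \right].
\end{equation}
Then $U_\ep \in X$, $\vr_\ep > 0$, and $U_\ep \to U$ in $L^1$ as $\ep \to 0$ by dominated convergence.

Fix $\varphi \in \DC(\Omega)$ with integral $1$. For the data $U_\ep$, the integral in \eqref{P1} equals $\intO{ \vw_\ep \otimes \vw_\ep : \bA[\varphi] }$. This is a polynomial in $\ep$ of degree two, since its coefficient at $\ep^2$ is
\[
\intO{ x_1^2 \left( \partial_{x_1}^2 \varphi - \frac{1}{N} \Del \varphi \right) } = 2 \left( 1 - \frac{1}{N} \right) \neq 0.
\]
By Proposition \ref{PP}, $U_\ep$ is reachable for at most two values of $\ep$.
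\end{proof}

\begin{lemma} \label{LC}
The reachable data form a closed subset of $X$.
\end{lemma}

\begin{proof}
As $C([0,T] \times \Ov{\Omega})$ is separable, there are $\varphi^i \in \DC((0,T) \times \Omega)$, $i = 1,2,\dots$, such that every $\bA[\varphi]$ with $\varphi \in \DC((0,T) \times \Omega)$ can be uniformly approximated by the $\bA[\varphi^i]$.

Let $V_j \to U_0$ in $X$, with every $V_j$ reachable. Definition \ref{DR} provides an admissible solution $U_j$, with data $U_{0,j} \in X$, $\vr_{0,j} > 0$, such that
\begin{equation} \label{R2}
\| U_{0,j} - V_j \|_{L^1} < \frac{1}{j}, \qquad |\mathcal{I}(U_j, \varphi^i)| < \frac{1}{j} \quad \mbox{for} \ i \leq j.
\end{equation}
Thus $U_{0,j} \to U_0$, and $\mathcal{I}(U_j, \varphi^i) \to 0$ for every $i$. By \eqref{A5}, $|\mathcal{I}(U_j, \varphi)| \leq C \| \bA[\varphi] \|_{L^\infty}$ uniformly in $j$. Hence $\mathcal{I}(U_j, \varphi) \to 0$ for every test function $\varphi$, and $U_0$ is reachable.
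\end{proof}

The proof of Theorem \ref{T1} is complete.

\begin{remark} \label{RV}
Proposition \ref{PP} uses the positivity of $\vr_0$, but not that of $\vr_{0,n}$. Theorem \ref{T1} therefore holds, with the same proof, if the requirement $\vr_{0,n} > 0$ is dropped from Definition \ref{DR}. All wild data in $X$ are then reachable, so Corollary \ref{C1} includes data with vacuum.
\end{remark}

\section{Data related to the Riemann problem}
\label{Q}

The solutions obtained by convex integration from Riemann data satisfy \eqref{I5} only for test functions supported away from finitely many hyperplanes. This motivates the following variant of reachability, introduced in \cite[Section 5]{FKM}.

A \emph{partition} is an open dense subset $Q$ of $(0,T) \times \Omega$, and we put $Q^c = ([0,T] \times \Ov{\Omega}) \setminus Q$. A family $\mathcal{Q}$ of partitions is \emph{closed} if any sequence in $\mathcal{Q}$ has a subsequence $Q_j$ with $Q_j^c \to Q^c$ in the Hausdorff metric for some $Q \in \mathcal{Q}$. Data are \emph{$\mathcal{Q}$--reachable} if they satisfy Definition \ref{DR} with \eqref{I6} required only for $\varphi \in \DC(Q)$, for some $Q \in \mathcal{Q}$.

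In \cite{FKM}, Theorem \ref{T1} is extended to every closed family. We do not reprove this extension in full generality, as our argument needs a piece of $Q$ adjacent to the initial time.

\begin{theorem} \label{T2}
Let $\mathcal{Q}$ be a closed family of partitions. Suppose each $Q \in \mathcal{Q}$ contains a cylinder $(0, \tau_Q) \times D_Q$, where $\tau_Q > 0$ and $D_Q \subset \Omega$ is a ball. Then the data that are not $\mathcal{Q}$--reachable form an open dense subset of $X$.
\end{theorem}

\begin{proof}
The proof of Proposition \ref{PP} uses \eqref{I6} only for the products $\chi \varphi$ with $\tau$ small. Hence $\mathcal{Q}$--reachable data with positive density satisfy \eqref{P1} for all $\varphi \in \DC(D_Q)$, for some $Q$. Choose countably many functions in $\DC(\Omega)$ with integral $1$ such that any ball in $\Omega$ contains the support of one of them. For each of these functions, the data \eqref{R1} satisfy \eqref{P1} for at most two values of $\ep$. So $U_\ep$ is $\mathcal{Q}$--reachable for at most countably many $\ep$, which proves density.

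To prove openness, let $V_j \to U_0$, where $V_j$ is $\mathcal{Q}$--reachable with partition $Q_j$. Along a subsequence, $Q_j^c \to Q^c$ with $Q \in \mathcal{Q}$. A compact subset of $Q$ has positive distance from $Q^c$, so it lies in $Q_j$ for large $j$. Now repeat the proof of Lemma \ref{LC} with test functions in $\DC(Q)$, imposing \eqref{R2} only for those $i \leq j$ for which ${\rm supp}\, \varphi^i \subset Q_j$. It follows that $U_0$ is $\mathcal{Q}$--reachable.
\end{proof}

The hypothesis holds for the family that arises from the Riemann problem in \cite{FKM}, whose members are obtained by removing a fixed number of hyperplanes from $(0,T) \times \Omega$. Indeed, the hyperplane $\{ t = 0 \}$ removes nothing, and any other one meets $\{ 0 \} \times \Omega$ in a set of zero $N$--dimensional measure. Thus some point of $\{ 0 \} \times \Omega$ has a neighborhood missing all these other hyperplanes, and this neighborhood contains the required cylinder.

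\end{document}
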